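\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand\proof{\par\noindent{\bf Proof:\ }}
\newcommand\qed{\hfill$\blacksquare$\par\medskip}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
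\newcommand{\lam}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\sch}{\mathcal{H}}
\newcommand{\sco}{\mathcal{O}}

\begin{document}

\title{Kostant sections and little Weyl groups by lifting arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a simple adjoint group over an algebraically closed field $k$, and let $\theta$ be an automorphism of $G$ whose order $m$ is nonzero in $k$. Fix $\zeta\in k^\times$ of order $m$. The $\zeta^i$-eigenspaces of $\theta$ in the Lie algebra of $G$ form a grading
$$\fg=\bigoplus_{i\in\bz/m}\fg_i,$$
and the group $G_0=(G^\theta)^\circ$ acts on $\fg_1$. Choose a {\it Cartan subspace} $\fc\subset\fg_1$, that is, a maximal subspace of commuting semisimple elements. Its dimension $r$ is the {\it rank} of $\theta$, and
$W(\fc,\theta)=N_{G_0}(\fc)/C_{G_0}(\fc)$
is the {\it little Weyl group}. Vinberg \cite{vinberg} proved over $\bc$ that $W(\fc,\theta)$ is a finite reflection group and that $k[\fg_1]^{G_0}\simeq k[\fc]^{W(\fc,\theta)}$. Levy \cite{levy1} carried this over to good odd characteristic.

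A {\it Kostant section} is an affine subspace $\fv\subset\fg_1$ for which restriction $k[\fg_1]^{G_0}\to k[\fv]$ is bijective. Such sections were found by Kostant \cite{kostant} for $m=1$ and by Kostant and Rallis \cite{KR} for $m=2$, and Popov conjectured that they always exist. Panyushev \cite{pan} proved this when $\fg_1$ contains a regular nilpotent element. Levy \cite{levy1,levy2} settled the classical types, $G_2$, $F_4$ and ${}^3D_4$. Reeder, Levy, Yu and Gross \cite{RLYG} finished the proof by treating type $E$. They enumerate the gradings of positive rank by computer and bound each little Weyl group using tables of centralizers. Where the bounds leave a gap, they find additional invariants. The outcome for inner gradings is their Theorem 10.3, and type ${}^2E_6$ is handled separately inside $E_7$. We know of no earlier proof of the conjecture, or of that theorem, which avoids going through the gradings case by case.

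Here we prove both directly. We assume that the characteristic of $k$ is zero, or is a good odd prime which is not a torsion prime for $G$. These are the conditions under which the proof in \cite{RLYG} operates: the last is the standing hypothesis there, and the first two come with the results of \cite{levy1,levy2} on which it rests. (The torsion condition alone would also admit $G_2$ in characteristic $3$ and $A_{2\ell}$ in characteristic $2$. We make no claim in those cases.)

\begin{thm}\label{thm:kostant}
For every $\theta$, inner or outer, $\fg_1$ contains a Kostant section.
\end{thm}

\begin{thm}\label{thm:levi}
Suppose $\theta$ is inner. Then there is a $\theta$-stable Levi subgroup $L$, with Lie algebra $\fl$ and Weyl group $W_L$, such that $\fc\subset[\fl,\fl]$ and:
\begin{enumerate}
\item $\theta$ acts on $\fl$ as $\Ad(\check\rho_L(\zeta))$, where $\check\rho_L$ is half the sum of the positive co-roots for some maximal torus and Borel subgroup of $L$;
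\item the little Weyl group $W_L(\fc,\theta)$ of $L$ equals $W(\fc,\theta)$, and its degrees are the degrees of $W_L$ divisible by $m$;
\item restriction $k[\fg_1]^{G_0}\to k[\fl_1]^{L_0}$ is bijective, and $\fl_1$ contains a Kostant section for $\fg_1$.
\end{enumerate}
\end{thm}

The idea is as follows. To get a Kostant section it is enough to find a nilpotent element at which the quotient map $\pi:\fg_1\to k^r$ is smooth. Since there are finitely many nilpotent orbits, it is enough to lift every line through $0\in k^r$ to a formal arc in $\fg_1$. The line lifts to $\fc$ after we extract a root of the parameter, and this lift has a monodromy in $W(\fc,\theta)$. We cancel the monodromy by a co-character of $G_0$. That could create a pole, but it does not if the co-character is as short as possible. This proves Theorem \ref{thm:kostant} over $\bc$ in about a page (section \ref{sec:arcs}), with no distinction of types.

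The monodromy of a general line lies in no proper reflection subgroup of $W(\fc,\theta)$. So for Theorem \ref{thm:levi} we need only find a Levi subgroup which satisfies (1) and accounts for one given element of $W(\fc,\theta)$. We do this in section \ref{sec:levi}. The types of root systems enter that section only through Lemma \ref{lem:bad}, a short check on Weyl group elements of order $2$, $3$ or $5$. Section \ref{sec:charp} passes to positive characteristic by comparing Hilbert series. Section \ref{sec:class} deduces a rule which gives the rank of any grading and the little Weyl group of any inner grading. We do not reproduce the tables of \cite{RLYG}, and no result of that paper is used.

Several ingredients are borrowed. Twisting by a fractional power of a co-character is familiar from loop algebras \cite[Ch.~8]{kac} and affine Springer fibers \cite[\S9]{KL}, and choosing a shortest co-character is a form of Kac's normalization. The passage from a smooth nilpotent point to a section is standard; see \cite{kostant}, \cite[8.8]{PV} and \cite{pan}. That a reflection group has an element outside all proper reflection subgroups is due to Griffeth \cite[Thm.~A.2]{griffeth}. The Cartan subalgebra in section \ref{sec:principal} is the canonical one of \cite[4.1]{RLYG}, and invariants are also reduced modulo $p$ in \cite[10.1]{RLYG}.

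\section{Complex gradings}\label{sec:background}

Until section \ref{sec:charp} we take $k=\bc$ and $\zeta=\exp(2\pi i/m)$. In this section we list the known results that we need. Here $G$ may be any connected reductive group, and we ask only that $\theta^m=1$.

\subsection{Vinberg theory}

\begin{description}
\item[(V1)] The Cartan subspaces are $G_0$-conjugate, $W(\fc,\theta)$ is a finite reflection group, and restriction $\bc[\fg_1]^{G_0}\to\bc[\fc]^{W(\fc,\theta)}$ is bijective \cite{vinberg}.
\end{description}
Thus $\bc[\fg_1]^{G_0}$ has free homogeneous generators $f_1,\dots,f_r$, of degrees $d_1,\dots,d_r$. We put $\pi=(f_1,\dots,f_r):\fg_1\to\bc^r$.
\begin{description}
\item[(V2)] Each fiber of $\pi$ is a finite union of $G_0$-orbits, exactly one of which is semisimple. The fiber $\pi^{-1}(0)$ is the set of nilpotent elements of $\fg_1$ \cite{vinberg}.
\item[(V3)] A nonzero nilpotent $e\in\fg_1$ lies in an $\fsl_2$-triple $(e,h,f)$ with $h\in\fg_0$ and $f\in\fg_{-1}$ \cite{vinberg2}.
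\item[(V4)] The centralizer in $G$ of a maximal torus of $G_0$ is a maximal torus of $G$ \cite[Lemma 1.3]{levy1}. In particular, if $\fg_0=0$ then $G$ is a torus.
\end{description}
Every component of a complex linear algebraic group contains an element of finite order. Hence every element of $W(\fc,\theta)$ has a representative of finite order in $G_0$.

\subsection{Principal gradings}

We call $\theta$ {\bf principal} if $\fg_1$ contains a regular nilpotent element of $\fg$. For inner $\theta$ this means that $\theta=\Ad(\check\rho(\zeta))$ for some maximal torus and Borel subgroup. Indeed, this follows from (V3), since an inner automorphism fixing a regular $\fsl_2$-triple is trivial. Choose free homogeneous generators $F_j$ of $\bc[\fg]^G$ which are eigenvectors for $\theta$. The next two results are Panyushev's \cite[Thms.~3.5, 4.2]{pan}. (He takes $\fg$ semisimple; a center only adds linear invariants.)
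\begin{description}
\item[(P1)] If $\theta$ is principal, then $\bc[\fg_1]^{G_0}$ is freely generated by the restrictions of those $F_j$ for which $F_j\circ\theta=\zeta^{\deg F_j}F_j$. For inner $\theta$ this condition reads $m\mid\deg F_j$.
\item[(P2)] If $\fg_1$ contains a regular semisimple element whose centralizer in $\fg_0$ is zero, then $\theta$ is principal.
\end{description}
Neither is needed for Theorem \ref{thm:kostant}, and (P2) appears only in section \ref{sec:class}.

\section{Arcs and Kostant sections}\label{sec:arcs}

In this section $G$ is semisimple, and we prove Theorem \ref{thm:kostant} over $\bc$. For a positive integer $N$ we write $\xi=\exp(2\pi i/N)$.

\subsection{Lifting a line}

\begin{lemma}\label{lem:arc}
For each $a\in\bc^r$ there are an integer $N\geq1$, a series $c(t)\in t\,\fc[[t]]$ and an element $\bar w\in W(\fc,\theta)$ such that
$$\pi(c(t))=t^Na,\qquad c(\xi t)=\bar w\,c(t).$$
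Keeping $\bar w$ fixed, one may replace $N$ by any positive multiple.
\end{lemma}
\proof
By (V1), $\pi\vert_\fc$ is the quotient by the finite group $W(\fc,\theta)$. On points over the algebraically closed field of Puiseux series in $s$, it is therefore surjective and its fibers are orbits. Choose a point $c$ above $sa$. It lies in $\fc((t))$, where $t^N=s$ for some $N$. Since $\pi\vert_\fc$ is finite, $c$ lies in $\fc[[t]]$, and $c(0)=0$ because $\pi(c(0))=0$. The point $c(\xi t)$ also lies above $sa$, which gives $\bar w$. For the last assertion, replace $c(t)$ by $c(t^j)$.
\qed

\begin{lemma}\label{lem:short}
If $n\in G_0$ and $n^N=1$, then $n=\lam(\xi)$ for a co-character $\lam$ of $G_0$ whose weights on $\fg_1$ are all at most $N$.
\end{lemma}
\proof
Let $T_0$ be a maximal torus of $G_0$ containing $n$. The Killing form $(\ ,\ )$ of $\fg$ is positive definite on $X_\ast(T_0)$. The co-characters $\lam$ of $T_0$ with $\lam(\xi)=n$ form a coset of $NX_\ast(T_0)$. Take one of minimal length.

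Let $x\in\fg_1$ be a weight vector for $T_0$, of weight $\be\neq0$. There is $y\in\fg_{-1}$ of weight $-\be$ with $(x,y)\neq0$. Then $[x,y]$ lies in the zero weight space $\ft_0$ of $\fg_0$, and $[x,y]=(x,y)\be$ if we identify $\ft_0$ with its dual. After scaling $y$ we get an $\fsl_2$-triple $(x,\check\be,y)$ with $\check\be=2\be/(\be,\be)$. Integrating it shows that $\check\be\in X_\ast(T_0)$. By minimality $|\lam-N\check\be|^2\geq|\lam|^2$, and this says that $\langle\be,\lam\rangle\leq N$.
\qed

\begin{prop}\label{prop:smooth}
There is a nilpotent $e\in\fg_1$ such that $d\pi_e:\fg_1\to\bc^r$ is surjective.
\end{prop}
\proof
Let $a\in\bc^r$, and take $N$, $c$, $\bar w$ from Lemma \ref{lem:arc}. Let $n\in G_0$ be a representative of $\bar w$ of finite order. We may assume that $n^N=1$. Take $\lam$ from Lemma \ref{lem:short} and put
$$\gamma(t)=\Ad(\lam(t))^{-1}c(t)\in\fg_1((t)).$$
Since $\lam(\xi)=n$, we have $\gamma(\xi t)=\gamma(t)$, so $\gamma$ is a Laurent series in $s=t^N$. Since $c(0)=0$ and the weights of $\lam$ are at most $N$, every exponent of $t$ in $\gamma$ is at least $1-N$. So no negative power of $s$ occurs:
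$$\gamma=e+sz+\cdots\in\fg_1[[s]].$$
Now $\pi(\gamma)=\pi(c)=sa$, whence $\pi(e)=0$ and $d\pi_e(z)=a$.

Thus $\bc^r$ is the union of the subspaces $d\pi_e(\fg_1)$, for $e\in\pi^{-1}(0)$. Each depends only on the $G_0$-orbit of $e$, so by (V2) there are finitely many of them. One of them must be $\bc^r$.
\qed

{\bf Example:\ } For $G=\mathrm{PGL}_2$ and $m=1$ we may take $N=2$, $c(t)=\left[\begin{smallmatrix}0&t\\t&0\end{smallmatrix}\right]$ and $\lam(t)=\diag(t,1)$. Then $\gamma$ is the companion matrix $\left[\begin{smallmatrix}0&1\\s&0\end{smallmatrix}\right]$.

\subsection{The section}\label{sec:section}

The points of $\pi^{-1}(0)$ at which $d\pi$ is surjective form a nonempty smooth $G_0$-variety, with tangent spaces $\ker d\pi_e$. It has finitely many orbits, so we may choose $e$ in an open one. Then $\ker d\pi_e=[\fg_0,e]$.

Let $\lam$ now be the co-character of $G_0$ given by the element $h$ of (V3), or $\lam=0$ if $e=0$. Let $\fu$ be a $\lam$-stable complement to $[\fg_0,e]$ in $\fg_1$. The action
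\begin{equation}\label{eq:action}
t\ast x=t^2\Ad(\lam(t))^{-1}x
\end{equation}
fixes $e$, preserves $e+\fu$, and satisfies $f_i(t\ast x)=t^{2d_i}f_i(x)$. Since $d\pi_e$ maps $\fu$ isomorphically onto $\bc^r$, the weights of this action on $\fu$ are $2d_1,\dots,2d_r$. So $\bc[e+\fu]$ is a positively graded polynomial ring, in which the $f_i$ are homogeneous elements whose linear terms form a basis of $\fu^\ast$. By induction on the degree they generate it, and they do so freely because $\dim\fu=r$. Hence $e+\fu$ is a Kostant section, and Theorem \ref{thm:kostant} holds over $\bc$.
\qed

\section{Little Weyl groups and Levi subgroups}\label{sec:levi}

In this section we prove Theorem \ref{thm:levi} over $\bc$. The main step is Prop.~\ref{prop:levi}, for which we first prepare some lemmas.

\subsection{Generic and regular elements}

The first lemma is Griffeth's \cite[Thm.~A.2]{griffeth}. Arcs give a quick proof of it.

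\begin{lemma}\label{lem:generic}
Some $\bar w\in W(\fc,\theta)$ lies in no proper reflection subgroup.
\end{lemma}
\proof
Let $\Gamma$ be a proper reflection subgroup, with basic invariants $\pi_\Gamma:\fc\to\bc^r$, and write $\pi\vert_\fc=\phi_\Gamma\circ\pi_\Gamma$. The differential of $\phi_\Gamma$ at $0$ is not surjective, since otherwise the $f_i$ would generate $\bc[\fc]^\Gamma$. Choose $a$ outside the images of these finitely many differentials, and apply Lemma \ref{lem:arc}. If $\bar w\in\Gamma$, then $\pi_\Gamma(c(t))=t^Nb+\cdots$ is a power series in $t^N$. This gives $a=(d\phi_\Gamma)_0(b)$, contrary to the choice of $a$.
\qed

\begin{lemma}\label{lem:regular}
Let $L$ be a connected reductive group with maximal torus $T$, and let $\sigma,w\in W_L$ commute. Suppose that $\sigma c=\zeta c$ for some regular $c\in\ft$. Then any element of $L$ which acts on $\fl$ as $\Ad(\check\rho_L(\zeta))$ has a conjugate $\theta_0$ such that $\theta_0$ represents $\sigma$, and $w$ has a representative $n_0\in C_L(\theta_0)^\circ$.
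\end{lemma}
\proof
Grade $\fl$ by the given element. The basic invariants of $\fl$ of degree not divisible by $m$ vanish at $c$ and on $\fl_1$. By (P1), the others take arbitrary values on $\fl_1$. So some element of $\fl_1$ has the same invariants as the regular semisimple element $c$, and is therefore conjugate to $c$. Passing to a conjugate $\theta_0$, we may assume that $c\in\fl_1$.

Since $C_L(c)=T$, an element of $L$ which sends $c$ to $yc$, with $y\in W_L$, represents $y$. Thus $\theta_0$ represents $\sigma$, and it follows that $wc\in\fl_1$. By (P1) the elements $c$ and $wc$ have the same $L_0$-invariants. By (V2) some $n_0\in L_0$ sends $c$ to $wc$.
\qed

\subsection{Two lemmas on root systems}

Let $R$ be an irreducible root system spanning a Euclidean space $V$, which we identify with its dual. Let $W$ be the Weyl group, $Q\subset P$ the root and weight lattices, and $\check Q\subset\check P$ the co-root and co-weight lattices. Thus $Q$ is dual to $\check P$, and $P$ is dual to $\check Q$. The {\bf bad} primes are those dividing a coefficient of the highest root, or equivalently of the highest co-root. They are $2$ outside type $A$, $3$ in the exceptional types, and $5$ in type $E_8$.

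\begin{lemma}\label{lem:bad}
Let $y\in W$ have order $p$, a bad prime. Let $\kappa\in V^y$ be orthogonal to all roots fixed by $y$. If the co-roots $\check\al$ with $(\kappa,\check\al)\in\bz$ span $V$, then $\kappa\in P$.
\end{lemma}
\proof
The element $y$ lies in the Weyl group of a subsystem $R'$ all of whose components have type $A_{p-1}$, as follows.

If $p=2$, then $y$ is a product of reflections in orthogonal roots \cite[Lemma 5]{carter}. Enlarge these to a maximal orthogonal set, and let $R'$ consist of its elements and their negatives. If $-1\in W$, then $R'$ spans $V$: otherwise the same result, applied to minus the product of the reflections in $R'$, would enlarge the set. The remaining types are $D_\ell$ with $\ell$ odd, and $E_6$. There $R'$ is unique up to conjugacy, and has the same span as $D_{\ell-1}$ and $D_4$ respectively.

For odd $p$ the classes of order $p$ are listed in \cite{carter}. For $p=3$ we may take $R'=A_2$, $A_2+\tilde A_2$, $3A_2$, $3A_2$, $4A_2$ in types $G_2$, $F_4$, $E_6$, $E_7$, $E_8$, and for $p=5$ we may take $R'=2A_4$. These span $V$ except in type $E_7$, where $R'$ has the same span as $E_6$.

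On each component of $R'$, the element $y$ is either trivial or a Coxeter element. In both cases $\kappa$ is orthogonal to that component. So $\kappa=0$ unless $R$ has type $D_\ell$, $E_7$ or $E_6$. In those types, for a suitable base numbered as in \cite{bour}, we have $\kappa=a\omega_1$, $a\omega_7$ or $a\omega_1+b\omega_6$ respectively. These fundamental weights are minuscule. So the spanning hypothesis makes $a$ an integer in the first two cases, and makes two of $a$, $b$, $a+b$ integers in the third.
\qed

\begin{lemma}\label{lem:lattice}
Let $\sigma,w\in W$ commute, with $\sigma$ of order $m$. Let $R_M\subset R$ be a $w$-stable subset containing every root fixed by a nontrivial element of $\langle\sigma\rangle$. Let $\pr$ be the orthogonal projection onto
$Z=V^\sigma\cap R_M^\perp$,
and assume that $Z^w=0$. If $z\in Z$ satisfies
$$mz\in\pr\check P\qquad\text{and}\qquad(1-w)z\in\pr\check Q,$$
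then $z\in\pr\check P$.
\end{lemma}
\proof
The subspace $Z$ is rational, so $\pr\check P$ is a lattice in $Z$, with dual lattice $Q\cap Z$. We must show that $(\mu,z)\in\bz$ for each $\mu\in Q\cap Z$. Write $\mu=(1-w^{-1})\kappa$ with $\kappa\in Z$.

The elements $w$, $\sigma$ and the reflections in $R_M$ fix $\kappa$ modulo $Q$, and have no common nonzero fixed vector. So the stabilizer of $\kappa$ in the affine Weyl group $W\ltimes Q$ fixes no other point, and $\kappa$ is a vertex of an alcove. Consequently the co-roots which are integral on $\kappa$ span $V$, and the order $b$ of $\kappa$ in $V/P$ is $1$ or a coefficient of the highest co-root \cite[VI.2]{bour}.

A prime $p$ dividing both $b$ and $m$ would be bad, and Lemma \ref{lem:bad} with $y=\sigma^{m/p}$ would give $b=1$, which is absurd. Hence $b$ and $m$ are coprime, and
$$(\mu,z)=(\kappa,(1-w)z)\in\tfrac1m\bz\cap\tfrac1b\bz=\bz.$$
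\qed

\subsection{Principal Levi subgroups}\label{sec:principal}

Let $G$ be semisimple, let $m>1$ and let $\theta$ be inner. Our assertions depend only on $\fg$. So we take $G$ simply connected, and regard $\theta$ as an element of $G$ with $\theta^m$ central. If a Levi subgroup $L$ contains $\theta$, then the center of $\fl$ has degree zero, so $\fl_1\subset[\fl,\fl]$.

\begin{prop}\label{prop:levi}
For each $\bar w\in W(\fc,\theta)$ there is a Levi subgroup $L$ containing $\theta$ such that $\fc\subset\fl$, $\theta$ is principal on $\fl$, and $\bar w\in W_L(\fc,\theta)$.
\end{prop}
\proof
We use induction on $\dim G$. The simple factors can be treated separately, so let $\fg$ be simple. If $\fc=0$, a maximal torus containing $\theta$ will do, so let $\fc\neq0$. Put $M=C_G(\fc)$, and let $n\in G_0$ be a representative of $\bar w$ of finite order.

Suppose that $n$ centralizes a nontrivial torus $A\subset M_0$. Then $L'=C_G(A)$ is a proper Levi subgroup with $\theta\in L'$ and $\fc\subset\fl'$. Moreover $n$ lies in the connected group $C_{G_0}(A)=L'_0$. We are done by induction, applied to the derived group of $L'$. So we may assume that
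\begin{equation}\label{eq:nofixed}
\text{$n$ fixes no nonzero vector in $\fm_0$.}
\end{equation}

{\it Step 1: a candidate for $L$.}
By \eqref{eq:nofixed} and (V4), applied to $n$, the group $M_0$ is a torus. By (V4) again, $T=C_M(M_0)$ is a maximal torus of $G$. It is normalized by $\theta$ and $n$, and $\fc\subset\ft$. We use the notation of the previous subsection for the roots of $T$, with $V\subset\ft$ the real span of the co-roots and with the Killing form as inner product. Write $\vep(x)=\exp(2\pi ix)$ for $x\in\ft$. Then $\vep$ has kernel $\check Q$, and $\vep(\check P)$ is the center of $G$.

Let $R_M$ and $W_M$ be the root system and Weyl group of $M$, and let $\sigma\in W$ be the image of $\theta$. Since $\sigma$ acts on $\fc$ by $\zeta$, it has order $m$. For the same reason, a root fixed by a nontrivial element of $\langle\sigma\rangle$ vanishes on $\fc$, so lies in $R_M$. We have $\fm_0=\ft^\sigma$, and no root of $M$ vanishes on $V^\sigma$. Hence $\sigma$ preserves a positive system $R_M^+$.

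Multiply the image of $n$ in $W$ by an element of $W_M$, so as to obtain an element $w$ which preserves $R_M^+$. It still acts on $\fc$ as $\bar w$. The commutator of $w$ and $\sigma$ is trivial on $\fc$, so it lies in $W_M$. It also preserves $R_M^+$, so it is trivial. On $Z=V^\sigma\cap R_M^\perp$ the elements $w$ and $n$ agree, so $Z^w=0$ by \eqref{eq:nofixed}. We are thus in the setting of Lemma \ref{lem:lattice}.

Put $U=V^\sigma\cap V^w$ and $L=C_G(U)$. Then $\sigma,w\in W_L$. Since $\check\rho_M\in U$, no root of $L$ lies in $R_M$, so $\fc$ contains a regular element of $\fl$. Extend a base for $L$ to a base of $R$, and let $\check\rho\in\check P$ be the corresponding half-sum of positive co-roots. Apply Lemma \ref{lem:regular} to $\vep(\check\rho/m)\in L$. We get representatives
$$\theta_0\in L\ \text{ of }\sigma,\qquad n_0\in C_L(\theta_0)^\circ\ \text{ of }w,$$
where $\theta_0$ is principal on $\fl$ and $\theta_0^m$ is central in $G$. For $u\in V^\sigma$ put
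$$\theta_u=\vep(u)\theta_0,$$
and write $u\sim u'$ if $\Ad(\theta_u)$ and $\Ad(\theta_{u'})$ are conjugate under $M$. We have $T=(T^\sigma)^\circ\cdot(1-\sigma)T$. So after conjugating $\theta_0$ and $n_0$ by an element of $T$, we may assume that $\theta\in(T^\sigma)^\circ\theta_0$. Taking $m^{th}$ powers, we see that
$$\theta=\theta_v,\qquad\text{where}\quad v\in V^\sigma\quad\text{and}\quad mv\in\check P.$$

It suffices to find $v'\in U$ with $v\sim v'$. For then $\theta_{v'}$ acts on $L$ as $\theta_0$ does, and so $L$ has the required properties for $\theta_{v'}$. Since $M$ fixes $\fc$ pointwise, an $M$-conjugate of $L$ has them for $\theta$.

{\it Step 2: the component of $v$ in $Z$.}
The homomorphism
$$\chi:T\longrightarrow(\bc\otimes Z)/\pr\check Q,\qquad\chi(\vep(x))=\pr x,$$
kills the co-roots of $M$. So it extends uniquely to $M$, and the extension is invariant under conjugation by $\theta_0$. Write $n=gn_0$ with $g\in M$. The relation $n\theta n^{-1}=\theta$ becomes
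$$g\cdot\vep(wv)\cdot\theta_0g^{-1}\theta_0^{-1}=\vep(v).$$
Applying $\chi$ gives $(1-w)\pr v\in\pr\check Q$. By Lemma \ref{lem:lattice}, $\pr v=\pr\mu$ for some $\mu\in\check P$. Let $\mu'$ be the orthogonal projection of $\mu$ onto $V^\sigma$. Since $\vep(\mu)$ is central and $\vep(\mu-\mu')\in(1-\sigma)T$, we have
\begin{equation}\label{eq:translate}
u\sim u-\mu'\quad\text{for all }u\in V^\sigma,\qquad\text{and}\qquad\pr(v-\mu')=0.
\end{equation}

{\it Step 3: the component orthogonal to $Z$.}
Call $u\in V^\sigma$ {\bf singular} if $\dim\fm^{\theta_u}>\dim\ft^\sigma$. If the $\sigma$-orbit of $\al\in R_M$ has length $j$, then $\theta_u^j$ acts on $\fg_\al$ by a fixed root of unity times $\exp(2\pi ij(\al,u))$. The sum of the root spaces in this orbit contains a nonzero $\theta_u$-fixed vector exactly when that scalar is $1$. So the singular set is a union of hyperplanes, or {\bf walls}, with one periodic parallel family for each $\al\in R_M$.

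The components of its complement, or {\bf cells}, have the form $C+Z$, where $C$ is a bounded convex polytope in $V^\sigma\cap Z^\perp$. Let $x_C$ be the center of mass of $C$, and call $x_C+Z$ the {\bf axis} of the cell. An isometry of $V^\sigma$ which preserves the singular set permutes the cells and their axes. There are four kinds of such isometries at hand:
\begin{enumerate}
\item[(a)] the map $v+x\mapsto v+nx$, because $n\theta_{v+x}n^{-1}=\theta_{v+nx}$;
\item[(b)] translation by $-\mu'$, by \eqref{eq:translate};
\item[(c)] the map $w$, because $n_0\theta_un_0^{-1}=\theta_{wu}$;
\item[(d)] the reflection in any wall, which moreover sends each point to an equivalent point.
\end{enumerate}
To see (d), let $u$ lie on a wall belonging to $\al$. Then $\al$ restricts to a root of the reductive group $C_M(\theta_u)^\circ$, relative to its maximal torus $(T^\sigma)^\circ$. If $g$ in this group represents the corresponding reflection $s$, then $g\theta_{u+x}g^{-1}=\theta_{u+sx}$ for all $x\in V^\sigma$.

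The point $v$ is not singular, since $\fm_0=\ft^\sigma$. The isometry (a) fixes $v$, so it preserves the cell of $v$ and fixes the point of its axis nearest to $v$. By \eqref{eq:nofixed} it has only one fixed point. Hence $v$ lies on an axis. By (b) and \eqref{eq:translate}, it follows that $v-\mu'=x_C$ for some $C$.

No wall contains $U$, since $\check\rho_M\in U$. So some cell $C'+Z$ meets $U$, and by (c) it is $w$-stable. Therefore $x_{C'}\in U$. The group generated by the reflections (d) is transitive on cells and preserves $V^\sigma\cap Z^\perp$, so it carries $x_C$ to $x_{C'}$. Thus $v\sim x_C\sim x_{C'}\in U$, as required.
\qed

We can now prove Theorem \ref{thm:levi} over $\bc$. If $m=1$, take $L=G$. Otherwise apply Prop.~\ref{prop:levi} to the element $\bar w$ of Lemma \ref{lem:generic}. This gives (1), and $\fc\subset\fl_1\subset[\fl,\fl]$. By (V1), $W_L(\fc,\theta)$ is a reflection subgroup of $W(\fc,\theta)$. It contains $\bar w$, so it is the whole group, and (P1) gives its degrees. Both rings in (3) are now identified with $\bc[\fc]^{W(\fc,\theta)}$. Hence the Kostant section for $\fl_1$ given by section \ref{sec:arcs} is also one for $\fg_1$.
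\qed

\section{Positive characteristic}\label{sec:charp}

Gradings in characteristic zero are defined over $\overline\bq$, so there both theorems follow from the complex case. In this section $k$ has characteristic $p>0$, and $G$, $\theta$ and $p$ are as in the introduction.

\subsection{Associated co-characters}

A co-character $\lam$ of a connected reductive group is {\bf associated} to a nilpotent element $e$ if $e$ has weight $2$ for $\lam$, and $\lam$ lies in the derived group of a Levi subgroup in whose Lie algebra $e$ is distinguished. Over $\bc$ these are the co-characters which come from $\fsl_2$-triples. We write $\fg(j)$ for the weight spaces of $\lam$. The following facts hold in good or zero characteristic.
\begin{description}
\item[(A1)] The set of co-characters of a maximal torus which are associated to some nilpotent element depends only on the root datum. This is the Bala--Carter--Pommerening theorem; see \cite{premet} or \cite[\S\S4--5]{jantzen}.
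\item[(A2)] Let $K=(G^\tau)^\circ$, where $\tau$ is an automorphism of finite order prime to $p$. A co-character associated to $e\in\fk$ in $K$ is associated to $e$ in $G$ \cite[Thm.~3.21]{FR}.
\item[(A3)] Suppose that the derived group of $G$ is simply connected and that $\fg$ has a nondegenerate invariant form. If $\lam$ is associated to $e$, then $\ad e:\fg(j-2)\to\fg(j)$ is injective for $j\leq1$ and surjective for $j\geq1$ \cite[5.8]{jantzen}.
\end{description}
Under our assumptions on $p$, the hypotheses of (A3) hold up to separable isogeny for $G$ and its Levi subgroups, so the conclusion holds for these groups. Also $p$ is good for the group $K$ in (A2). Indeed, its diagram is a proper subdiagram of a (possibly twisted) affine diagram, so the only possible new bad primes are $2$ and, when $3$ divides the order of $\tau$, the prime $3$.

\subsection{Comparison of invariants}

By \cite[7.5]{steinberg}, $\theta$ preserves a Borel subgroup and a maximal torus $T$ in it. After conjugating by $T$ we may write $\theta=\Ad(\nu(\zeta))\vartheta$, where $\vartheta$ is pinned and $\nu$ is a co-character of $T_0=(T^\vartheta)^\circ$.

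Choose $\eta\in k^\times$ of order $2m$ with $\eta^2=\zeta$. Map $\bz[\exp(\pi i/m)]$ to $k$ by $\exp(\pi i/m)\mapsto\eta$, and let $\sco$ be the localization at the kernel. This is a discrete valuation ring, and we use the letters $\eta,\zeta$ also for the corresponding elements of $\sco$. The formula for $\theta$ defines an automorphism of the Chevalley group scheme over $\sco$. Since $m$ is a unit, the $\fg_i$ are free $\sco$-modules, and $G_0$ is a reductive group scheme \cite[A.8.12]{CGP} with split maximal torus $T_0$. We thus have gradings over both $\bc$ and $k$. Let $\sch_\bc$ and $\sch_k$ be the Hilbert series of $\bc[\fg_1]^{G_0}$ and $k[\fg_1]^{G_0}$.

\begin{prop}\label{prop:transfer}
We have $\sch_k=\sch_\bc$, and $\fg_1$ has a Kostant section over $k$. If $\theta$ is inner and $m>1$, the same is true with $G$ replaced by any Levi subgroup containing $T$.
\end{prop}
\proof
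In each degree, the invariants in $\sco[\fg_1]$ form a saturated submodule which spans the complex invariants. Reducing them to $k$ gives $\sch_\bc\leq\sch_k$, coefficient by coefficient.

Over $\bc$, take $e$ and $\lam$ as in section \ref{sec:section}, conjugated so that $\lam\in X_\ast(T_0)$. Put $\tau=\Ad(\lam(\eta))^{-1}\theta$ and $K=(G^\tau)^\circ$. Since $\tau^{2m}=1$, this is again a reductive group scheme over $\sco$ with maximal torus $T_0$. We have $\fk(2)=\fg_1(2)$. Over $\bc$ the automorphism $\tau$ fixes the triple $(e,h,f)$, so $\lam$ is associated to $e$ in $K$. By (A1) and (A2), over $k$ there is an element $e'\in\fg_1(2)$ to which $\lam$ is associated in $G$.

Let $\fu'$ be a $\lam$-stable complement to $[\fg_0,e']$ in $\fg_1$, over $k$. By (A3), the multiplicity of the weight $j$ in $\fu'$ is $\dim\fg_1(j)-\dim\fg_0(j-2)$ for $j\leq0$, and is zero for $j>0$. The same holds for $\fu$ over $\bc$. So the action \eqref{eq:action} has weights $2d_1,\dots,2d_r$ on $\fu'$.

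The map $G_0\times(e'+\fu')\to\fg_1$ has surjective differential at $(1,e')$, so it is dominant. Therefore restriction
$$k[\fg_1]^{G_0}\longrightarrow k[e'+\fu']$$
is injective. It sends invariants of degree $d$ to functions of weight $2d$, whence
$$\sch_k\leq\prod_{i=1}^r(1-q^{d_i})^{-1}=\sch_\bc.$$
So equality holds and restriction is bijective. For a Levi subgroup the argument is the same, with section \ref{sec:section} applied to its derived group.
\qed

This completes the proof of Theorem \ref{thm:kostant}. For Theorem \ref{thm:levi}, let $\theta$ be inner and let $L$ be the Levi subgroup found over $\bc$. The maximal torus in (1) lies in $G_0$, so we may conjugate it to $T$. The simple roots of $L$ then satisfy $\langle\al,\nu\rangle\equiv1\pmod m$. Hence the Levi subgroup over $k$ with the same roots also satisfies (1), and has $\fl_1\subset[\fl,\fl]$.

By Prop.~\ref{prop:transfer} and the complex case, $k[\fg_1]^{G_0}$ and $k[\fl_1]^{L_0}$ are polynomial rings with the same degrees, namely the degrees of $W_L$ divisible by $m$. The conjugacy of Cartan subspaces and the restriction isomorphism in (V1) remain true over $k$ \cite[Thms.~2.5, 2.20]{levy1}. So the two gradings have the same rank, and after conjugating $L$ by $G_0$ we have $\fc\subset\fl_1$. The restriction map in (3) is then the inclusion
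$$k[\fc]^{W(\fc,\theta)}\subset k[\fc]^{W_L(\fc,\theta)}.$$
It is an equality because the Hilbert series agree, and the two groups are equal by Galois theory. Finally, Prop.~\ref{prop:transfer} supplies a Kostant section in $\fl_1$. Theorem \ref{thm:levi} is proved.
\qed

\section{Gradings of positive rank}\label{sec:class}

By Prop.~\ref{prop:transfer}, the rank and degrees of a grading do not depend on the characteristic, so we return to $k=\bc$. Fix a maximal torus $T_0$ of $G_0$. Let $\mathcal L$ be the finite set of centralizers $L$ of subtori of $T_0$ such that $\theta$ is principal on $\fl$. For $L\in\mathcal L$, let $D(L)$ be the list of the degrees of those basic invariants of $\fl$ which are selected in (P1).

\begin{cor}\label{cor:class}
For any $\theta$, the rank is the greatest length of a list $D(L)$ with $L\in\mathcal L$. Suppose $\theta$ is inner, and among the lists of that length choose one, $D(L)$, with the greatest product. Then $D(L)$ is the list of degrees of the little Weyl group, and $W(\fc,\theta)=N_L(\fc)/C_L(\fc)$ for a Cartan subspace $\fc\subset\fl_1$.
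\end{cor}
\proof
By (P1), the length of $D(L)$ is the rank of $\theta$ on $\fl$, which is at most $r$. Let $A$ be a maximal torus of $C_{G_0}(\fc)$, which we may assume lies in $T_0$, and put $L=C_G(A)$. By (V4) applied to $C_G(\fc)$, the centralizer of $\fc$ in $\fl$ is a Cartan subalgebra. Its part of degree zero is the Lie algebra of $A$, which is central in $\fl$. So (P2) applies to $[\fl,\fl]$. Thus $L\in\mathcal L$, and $D(L)$ has length $r$.

If $D(L)$ has length $r$, we may take $\fc\subset\fl_1$. Then the product of $D(L)$ is the order of the subgroup $W_L(\fc,\theta)$ of $W(\fc,\theta)$. For inner $\theta$, Theorem \ref{thm:levi} shows that this subgroup is the whole group when the product is greatest. The finite group $N_L(\fc)/C_L(\fc)$ contains $W_L(\fc,\theta)$, and by (P1) it fixes all its invariants, so the two are equal.
\qed

For inner $\theta$, the members of $\mathcal L$ come from the subsets $J$ of bases of the root system such that $\al(\theta)=\zeta$ for all $\al\in J$. So for $m>1$, the inner gradings of positive rank are obtained as follows. Choose a set $J$ of simple roots such that $m$ divides a degree of $W_J$, give these roots degree $1$, and give the other simple roots arbitrary degrees modulo $m$.

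\medskip
{\bf Example:\ } Take $G$ of type $E_7$ and $m=9$. The only possibilities for $J$ are $E_6$ and $E_7$, with lists $(9)$ and $(18)$. So a grading of positive rank has rank one. Its little Weyl group is cyclic of order $18$ if $\theta$ is principal, and of order $9$ otherwise. These are the cases $9_a$ and $9_b$ of \cite{RLYG}, where the second is decided by a machine computation of an invariant of degree $9$.

\end{document}
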